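\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{Fc}[Lemma]{Fact}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\fdim}{\operatorname{f.dim}}
\newcommand{\Fdim}{\operatorname{F.dim}}
\newcommand{\cdim}{\mathrm{f}_{\aleph_0}.\mathrm{dim}\,}
\newcommand{\rmod}{\mbox{\rm mod-}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Divisible modules and projective dimension one:\\
an elementary proof of the Bazzoni--Herbera theorem}
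\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an order in a ring $Q$ of small finitistic dimension $0$. We give a short proof that the cotorsion pair generated by the $R$-modules of projective dimension at most one is of finite type exactly when $Q$ has big finitistic dimension $0$, and of the accompanying structure results. Apart from basic homological algebra, the proof uses only Eklof's Lemma.

The theorem is due to Bazzoni and Herbera, who assumed $Q$ to be $\aleph_0$-noetherian. Our argument does not need this assumption.
\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of Bazzoni and Herbera \cite[Theorem~7.2]{BH} by solving an extension problem directly. (Results of \cite{BH} are numbered as in its arXiv version.)

Let $R$ be a ring with a two-sided classical ring of quotients $Q$. Write $\PP_1$ for the class of right $R$-modules of projective dimension at most one, and $\D$ for the class of divisible right $R$-modules. The theorem concerns the case in which $Q$ is $\aleph_0$-noetherian and has small finitistic dimension $0$. It says that $(\PP_1,\PP_1^\perp)$ is of finite type if and only if $Q$ has big finitistic dimension $0$, and that $\PP_1^\perp=\D$ when this happens. It then describes the modules in $\PP_1$, the divisible ones among them, and the modules of projective dimension two. The full statement, without the chain condition, is Theorem~\ref{T:main}.

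The difficulty lies in showing that $\Ext^1_R(M,D)=0$ for $M\in\PP_1$ and $D\in\D$. For countably presented $M$, the proof in \cite{BH} first identifies the $\Ext$- and $\mathrm{Tor}$-orthogonals of the finitely presented modules in $\PP_1$. It then transfers a relative Mittag-Leffler condition from $Q$-modules to their $R$-submodules, and applies a criterion from \cite{BH08,AH} that turns this condition into the vanishing of $\Ext$. The chain condition serves to reduce to the countable case. The remaining assertions rely on \cite{RG}, on the structure theory of cotorsion pairs and tilting modules, and on an induction on cardinals that uses Hill's Lemma and, once more, Mittag-Leffler modules.

The closest later work that we know is by Hrbek and Le~Gros \cite{HL}. They treat all projective dimensions over commutative noetherian rings, and they avoid Mittag-Leffler conditions. They reduce to countably generated modules by \cite{RG} and pass to a countable set of denominators by a variant of \cite[Proposition~2.2]{HPS}. They then replace the module by a divisible preenvelope and filter its torsion submodule by modules over the rings $R/sR$.

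Our starting point is the idea of \cite{HPS} that a splitting over $Q$ of a countable presentation involves only countably many denominators. We use the splitting itself to extend homomorphisms. Let $M=F/K$, where $K=R^{(Y)}$ and $F$ are countably generated free modules. A splitting over $Q$ gives a map
\[\beta\colon F\to Q^{(Y)}\]
that is the identity on $K$. The image of $\beta$ is countably generated, so any map from $K$ to a divisible module extends to it by successive divisions. Composing with $\beta$ extends the map to $F$, and this settles the countable case. The same maps $\beta$ also control supports in an arbitrary presentation (Lemma~\ref{L:closed}). This allows a back and forth argument with no chain condition on $Q$.

These two uses of $\beta$ are the point of the paper. The other ingredients are known devices, which we credit and prove where they occur. For commutative rings, the connection between $(\PP_1,\D)$ and the finitistic dimension of $Q$ was also studied by Fuchs \cite{Fu}, and we claim no priority for the removal of the chain condition in that case.

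Section~\ref{S:prelim} fixes the notation. Sections~\ref{S:countable} and~\ref{S:reduction} prove the equality $\PP_1^\perp=\D$, and Section~\ref{S:filt} contains the constructions behind the structure results. The theorem is assembled in Section~\ref{S:main}, which ends with an application and an example.

\section{Preliminaries and notation}\label{S:prelim}

Rings are associative with unit, modules are right modules, and finite sets count as countable. We denote by $\Sigma$ the set of non zero divisors of $R$. \emph{Throughout, $R$ has a classical ring of quotients $Q=R\Sigma^{-1}=\Sigma^{-1}R$.} Thus $Q$ is flat as a left $R$-module, and finitely many elements of $Q$ have a common denominator on either side.

Let $\PP_n$ consist of the $R$-modules of projective dimension at most $n$. Let $\rmod R$ consist of those having a resolution by finitely generated projective modules, and put $\PP_n(\rmod R)=\PP_n\cap\rmod R$. By Eilenberg's trick, over any ring, a module of projective dimension at most one can be written as $F/K$ with both $K$ and $F$ free.

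The big finitistic dimension $\Fdim Q$ is the supremum of the finite projective dimensions of $Q$-modules. Allowing only modules with a resolution by finitely generated, respectively countably generated, projective modules gives $\fdim Q$, respectively $\cdim Q$. Hence $\fdim Q\le\cdim Q\le\Fdim Q$.

For a class $\X$, we write $\X^\perp$ for the class of modules $N$ with $\Ext^i_R(X,N)=0$ for all $X\in\X$ and $i\ge1$. If $\X\subseteq\PP_1$, only $i=1$ matters. The class $\PP_1^\perp$ contains every quotient $E/N$ of an injective module $E$, and $\Ext^1_R(M,E/N)\cong\Ext^2_R(M,N)$. So a module $M$ lies in $\PP_1$ if and only if $\Ext^1_R(M,-)$ vanishes on $\PP_1^\perp$; that is, $(\PP_1,\PP_1^\perp)$ is a cotorsion pair. It is of \emph{finite type} if $\PP_1^\perp=\X^\perp$ for some $\X\subseteq\rmod R$. Such an $\X$ is contained in $\PP_1$, so the finite type amounts to
\[\PP_1^\perp=\PP_1(\rmod R)^\perp .\]

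A module $D$ is \emph{divisible} if $Dr=D$ for all $r\in\Sigma$. Put
\[\C=\{R/rR\mid r\in\Sigma\}\cup\{R\}\subseteq\PP_1(\rmod R).\]
Since $\Ext^1_R(R/rR,D)\cong D/Dr$, the class $\D$ of divisible modules equals $\C^\perp$.

A module is \emph{$\X$-filtered} if it is the union of a continuous well-ordered chain of submodules $(M_\alpha)$ with $M_0=0$ and with each $M_{\alpha+1}/M_\alpha$ isomorphic to a member of $\X$. Direct sums and extensions of $\X$-filtered modules are $\X$-filtered.

\begin{Fc}[Eklof's Lemma {\cite[XII.1.5]{EM}}]\label{F:Eklof}
If $M$ is $\X$-filtered and $\Ext^1_R(X,N)=0$ for all $X\in\X$, then $\Ext^1_R(M,N)=0$.
\end{Fc}

\section{Countably presented modules}\label{S:countable}

We begin with a division argument familiar from the theory of $h$-divisible modules, cf.\ \cite[VII.2]{FS}.

\begin{Lemma}\label{L:extend}
Let $Y$ be a set and let $N$ be a countably generated $R$-submodule of $Q^{(Y)}$. Every homomorphism from $R^{(Y)}$ to a divisible module $D$ extends to $R^{(Y)}+N$.
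\end{Lemma}

\begin{Proof}
Let $q_1,q_2,\dots\in Q$ list all coordinates of a countable generating set of $N$. Put $t_0=1$. Recursively, choose $r_n\in\Sigma$ with $r_nt_{n-1}q_n\in R$, and put $t_n=r_nt_{n-1}$. Then
\[q_n\in t_n^{-1}R\qquad\text{and}\qquad t_n^{-1}r_n=t_{n-1}^{-1}.\]
So the free modules $t_n^{-1}R$ form an ascending chain, whose union $L$ satisfies $R^{(Y)}+N\subseteq L^{(Y)}$.

Given $d_0\in D$, choose $d_1,d_2,\dots\in D$ with $d_nr_n=d_{n-1}$. The assignments $t_n^{-1}\mapsto d_n$ define a homomorphism $L\to D$ sending $1$ to $d_0$. Doing this in each coordinate extends any homomorphism $R^{(Y)}\to D$ to $L^{(Y)}$.
\end{Proof}

\begin{Prop}\label{P:countable}
Assume that $\cdim Q=0$. Let $F$ be a free $R$-module, and let $K=R^{(Y)}$ be a free submodule of $F$ with countable basis $Y$. Then:
\begin{enumerate}
\item[(i)] the inclusion $K\subseteq Q^{(Y)}$ extends to a homomorphism $\beta\colon F\to Q^{(Y)}$ with countably generated image;
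\item[(ii)] $\Ext^1_R(F/K,D)=0$ for every divisible module $D$.
\end{enumerate}
\end{Prop}

\begin{Proof}
(i) The submodule $K$ lies in a countably generated free direct summand $F'$ of $F$. By flatness, the sequence
\[0\to Q^{(Y)}\to F'\otimes_RQ\to (F'/K)\otimes_RQ\to0\]
is exact. It splits because $\cdim Q=0$. Let $\beta$ be the composite $F\to F'\to F'\otimes_RQ\to Q^{(Y)}$, where the first map is a projection and the last is a splitting.

(ii) By Lemma~\ref{L:extend}, any $f\colon K\to D$ extends to some $g\colon\beta(F)\to D$. Then $g\beta\colon F\to D$ extends $f$.
\end{Proof}

\section{Reduction to the countable case}\label{S:reduction}

Let $K\subseteq F$ be free $R$-modules with bases $Y$ and $X$, respectively. Write $\gen Z$ for the submodule generated by a set $Z$. We call $Z\subseteq X$ \emph{closed} if $K\cap\gen Z$ is generated by a subset of $Y$. The empty set is closed, and so is the union of any chain of closed sets.

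We run the usual back and forth argument, as in \cite{RG} and \cite[Proposition~5.5]{BH}. The first paragraph of the next proof takes the place of the chain condition.

\begin{Lemma}\label{L:closed}
Assume that $\cdim Q=0$. Every $x\in X$ belongs to a countable set $Z\subseteq X$ such that $K\cap\gen Z$ is generated by a countable subset of $Y$.
\end{Lemma}

\begin{Proof}
We claim that if $Z\subseteq X$ is finite, then only finitely many elements of $Y$ occur in the elements of $K\cap\gen Z$. Otherwise there are $k_1,k_2,\dots\in K\cap\gen Z$ such that the set $Y'$ of basis elements occurring in them is countably infinite. Proposition~\ref{P:countable}(i), applied to $\gen{Y'}\subseteq F$, gives $\beta\colon F\to Q^{(Y')}$ fixing every $k_n$. Thus all the $k_n$ lie in the finitely generated module $\beta(\gen Z)$. This module involves only finitely many coordinates, a contradiction.

By the claim, starting from $Z_0=\{x\}$, we can choose alternately finite sets $Y_n\subseteq Y$ and $Z_{n+1}\subseteq X$ with $Z_n\subseteq Z_{n+1}$ and
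\[K\cap\gen{Z_n}\subseteq\gen{Y_n}\subseteq\gen{Z_{n+1}}.\]
Then $Z=\bigcup_nZ_n$ satisfies $K\cap\gen Z=\gen{\bigcup_nY_n}$.
\end{Proof}

\begin{Th}\label{T:perp}
If $\cdim Q=0$, then $\PP_1^\perp=\D$.
\end{Th}

\begin{Proof}
Since $\C\subseteq\PP_1$, we have $\PP_1^\perp\subseteq\D$. For the converse, write $M\in\PP_1$ as $F/K$ with bases $X$ and $Y$ as above. We construct a continuous chain of closed sets $X_\alpha$ with union $X$, starting from $X_0=\emptyset$ and taking unions at limit ordinals.

Suppose that $X_\alpha\ne X$ is closed, say $K\cap\gen{X_\alpha}=\gen{Y_\alpha}$ with $Y_\alpha\subseteq Y$. Let bars denote images modulo $\gen{X_\alpha}$. Then $\overline K\subseteq\overline F$ are free modules, with bases the images of $Y\setminus Y_\alpha$ and $X\setminus X_\alpha$. Lemma~\ref{L:closed}, applied to this pair, gives countable sets $\emptyset\neq Z\subseteq X\setminus X_\alpha$ and $Y'\subseteq Y\setminus Y_\alpha$ with
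\[\overline K\cap\gen{\overline Z}=\gen{\overline{Y'}}.\]
Put $X_{\alpha+1}=X_\alpha\cup Z$. Taking preimages in $K$ gives $K\cap\gen{X_{\alpha+1}}=\gen{Y_\alpha\cup Y'}$, so $X_{\alpha+1}$ is closed.

The images $M_\alpha$ of the modules $\gen{X_\alpha}$ form a filtration of $M$. In the notation above,
\[M_{\alpha+1}/M_\alpha\cong\gen{\overline Z}/\gen{\overline{Y'}}.\]
Proposition~\ref{P:countable}(ii) applies to each of these factors, so Fact~\ref{F:Eklof} gives $\Ext^1_R(M,D)=0$ for all $D\in\D$.
\end{Proof}

\section{Filtrations and direct limits}\label{S:filt}

Fuchs' divisible module $\partial$ (see \cite[VII.1]{FS} and \cite[\S5]{AHT}) has one generator $[r_1,\dots,r_n]$ for each finite sequence in $\Sigma$, including the empty sequence $w$. Its relations are
\[[r_1,\dots,r_n]\,r_n=[r_1,\dots,r_{n-1}]\qquad(n\ge1).\]
We recall why it has the two properties that we need.

\begin{Lemma}\label{L:partial}
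The module $\partial$ is divisible. Moreover, $wR$ is free with basis $w$ and $\partial/wR$ is $\C$-filtered. In particular, $\partial$ is $\C$-filtered.
\end{Lemma}

\begin{Proof}
Given $a\in R$ and $r\in\Sigma$, write $sa=br$ with $s\in\Sigma$ and $b\in R$. Then $[r_1,\dots,r_n]a=[r_1,\dots,r_n,s]br$. Hence $\partial=\partial r$.

Well-order the generators so that shorter sequences come first. Starting with the free module on $w$, adjoin them one at a time, each with its relation. A step replaces a module $N$ by $(N\oplus R)/(-x,r)R$ for some $x\in N$ and $r\in\Sigma$. As $r$ is not a zero divisor, $N$ embeds in this module, with quotient $R/rR$.
\end{Proof}

The next result is a direct form of standard arguments on cotorsion pairs and tilting modules, cf.\ \cite{GT,Fa,AHT}.

\begin{Prop}\label{P:summand}
Let $M\in\PP_1$ satisfy $\Ext^1_R(M,D)=0$ for all $D\in\D$. Then:
\begin{enumerate}
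\item[(i)] $M\oplus\partial^{(Y)}$ is $\C$-filtered for some set $Y$;
\item[(ii)] if $M$ is divisible, it is a direct summand of a direct sum of copies of $\partial$.
\end{enumerate}
\end{Prop}

\begin{Proof}
(i) Write $M=F/R^{(Y)}$ with $F$ free, and identify $R$ with $wR$. The pushout $H$ of $R^{(Y)}\subseteq F$ and $R^{(Y)}\subseteq\partial^{(Y)}$ fits into exact sequences
\[0\to F\to H\to(\partial/wR)^{(Y)}\to0,\qquad 0\to\partial^{(Y)}\to H\to M\to0.\]
The first shows that $H$ is $\C$-filtered, and the second splits.

(ii) Since $M$ is divisible, homomorphisms $\partial\to M$ can be defined on the generators by induction on their length, with any prescribed image of $w$. Hence the evaluation map $\pi\colon\partial^{(\Hom_R(\partial,M))}\to M$ is onto. It splits if $\Ker\pi$ is divisible, which we now check.

Let $x\in\Ker\pi$ and $1\ne r\in\Sigma$. Write $x=yr$ in the domain of $\pi$, so that $\pi(y)r=0$. By the same induction there is $\varphi\colon\partial\to M$ that kills $w$ and $[r^2]$ and sends $[r]$ to $\pi(y)$. In the copy of $\partial$ indexed by $\varphi$, the element $z=[r]-[r^2]r$ satisfies $zr=0$ and $\pi(z)=\pi(y)$. Thus $x=(y-z)r$ with $y-z\in\Ker\pi$.
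\end{Proof}

Quotients of one filtered module by another are also used in the proof of \cite[Theorem~4.6]{BH}. We treat them with a single directed system, so that no induction on cardinals is needed. Part (i) below is a weak form of Hill's Lemma.

\begin{Prop}\label{P:limit}
Let $G$ be a $\PP_1(\rmod R)$-filtered module. Then:
\begin{enumerate}
\item[(i)] every finite subset of $G$ lies in a submodule belonging to $\PP_1(\rmod R)$;
\item[(ii)] if $H\subseteq G$ is also $\PP_1(\rmod R)$-filtered, then $G/H$ is a direct limit of modules in $\PP_2(\rmod R)$.
\end{enumerate}
\end{Prop}

\begin{Proof}
(i) We use induction along a filtration $(G_\alpha)$ of $G$. Only successor steps need an argument. A finite subset of $G_{\alpha+1}$ lies in a finitely generated submodule $U\subseteq G_{\alpha+1}$ that maps onto $C=G_{\alpha+1}/G_\alpha$. Since $C$ is finitely presented, $U\cap G_\alpha$ is finitely generated. By induction it lies in some $V\subseteq G_\alpha$ with $V\in\PP_1(\rmod R)$. Then $(U+V)\cap G_\alpha=V$, so $(U+V)/V\cong C$. By the Horseshoe Lemma, $U+V\in\PP_1(\rmod R)$.

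(ii) Consider the pairs $(H',G')$ of submodules of $G$ belonging to $\PP_1(\rmod R)$ with $H'\subseteq H\cap G'$. By (i), they form a directed set under inclusion, the $H'$ exhaust $H$, and the $G'$ exhaust $G$. Hence $G/H\cong\varinjlim G'/H'$. Lift $H'\subseteq G'$ to resolutions of length one by finitely generated projective modules. The mapping cone shows that $G'/H'\in\PP_2(\rmod R)$.
\end{Proof}

\section{Orders in rings of finitistic dimension zero}\label{S:main}

We can now prove \cite[Theorem~7.2]{BH}, with no chain condition on $Q$.

\begin{Th}\label{T:main}
Let $R$ be a ring with a classical ring of quotients $Q$ such that $\fdim Q=0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cdim Q=0$;
\item[(ii)] $\Fdim Q=0$;
\item[(iii)] $(\PP_1,\PP_1^\perp)$ is of finite type;
\item[(iv)] every module in $\PP_1$ is a direct summand of a $\PP_1(\rmod R)$-filtered module;
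\item[(v)] every module in $\PP_1$ is a direct summand of a $\C$-filtered module.
\end{enumerate}
If these conditions hold, then $(\PP_1,\PP_1^\perp)=(\PP_1,\D)$, every module in $\PP_1\cap\D$ is a direct summand of a direct sum of copies of $\partial$, and every module in $\PP_2$ is a direct limit of modules in $\PP_2(\rmod R)$.
\end{Th}

\begin{Proof}
(i) $\Rightarrow$ (v). Combine Theorem~\ref{T:perp} and Proposition~\ref{P:summand}(i).

(v) $\Rightarrow$ (iv). This holds because $\C\subseteq\PP_1(\rmod R)$.

(iv) $\Rightarrow$ (iii). Fact~\ref{F:Eklof} gives $\PP_1(\rmod R)^\perp\subseteq\PP_1^\perp$, and the reverse inclusion is trivial.

(iii) $\Rightarrow$ (ii). For an $R$-module $M$ and a $Q$-module $N$, flatness gives
\[\Ext^1_R(M,N)\cong\Ext^1_Q(M\otimes_RQ,N).\]
If $M\in\PP_1(\rmod R)$, then $M\otimes_RQ$ is projective because $\fdim Q=0$. So every $Q$-module lies in $\PP_1(\rmod R)^\perp=\PP_1^\perp$. By the same isomorphism, $M\otimes_RQ$ is projective for every $M\in\PP_1$.

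Let $V$ be a $Q$-module of projective dimension at most one, and write $V=Q^{(X)}/W$, where $W$ is free with basis $(y_j)$. We clear denominators, as in \cite[Lemma~6.4]{BH}: multiplying each $y_j$ on the right by an element of $\Sigma$, we may assume that $y_j\in R^{(X)}$. Then $M=R^{(X)}/\bigoplus_jy_jR$ belongs to $\PP_1$, so $V\cong M\otimes_RQ$ is projective. Thus no $Q$-module has projective dimension exactly one. Passing to syzygies gives $\Fdim Q=0$.

(ii) $\Rightarrow$ (i). Trivial.

Assume now that the conditions hold. The first two final assertions follow from Theorem~\ref{T:perp} and Proposition~\ref{P:summand}(ii). For the third, write $M\in\PP_2$ as $F/K$ with $F$ free and $K\in\PP_1$. By Proposition~\ref{P:summand}(i), $H=K\oplus\partial^{(Y)}$ is $\C$-filtered for some set $Y$. So is $G=F\oplus\partial^{(Y)}$, by Lemma~\ref{L:partial}. Since $M\cong G/H$, Proposition~\ref{P:limit}(ii) applies.
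\end{Proof}

\begin{Remark}{\rm
The assumption $\fdim Q=0$ was used only in (iii) $\Rightarrow$ (ii), and it is a consequence of (i). The equivalence of (i) and (ii) can also be deduced from Bass' work on perfect rings \cite[Theorems~P and~6.3]{B}, which we have not used in the proof.}
\end{Remark}

Semisimple artinian rings have global dimension $0$, so we recover \cite[Corollaries~8.1 and~8.2]{BH}.

\begin{Cor}
All the statements of Theorem~\ref{T:main} hold when $R$ is a two-sided order in a semisimple artinian ring, in particular when $R$ is a commutative domain.
\end{Cor}

The last example shows that Theorem~\ref{T:main} applies to more rings than its $\aleph_0$-noetherian version.

\begin{Ex}{\rm
Let $V$ be a vector space of uncountable dimension over a field $k$, and let $R$ be the trivial extension $k[x]\ltimes(V\otimes_kk[x])$. Then $Q=k(x)\ltimes(V\otimes_kk(x))$ is a commutative local ring. Its maximal ideal has square zero and is not countably generated, so $Q$ is perfect but not $\aleph_0$-noetherian. Commutative perfect rings have big finitistic dimension $0$ (see \cite{B}), so all the statements of Theorem~\ref{T:main} hold for $R$.}
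\end{Ex}

\end{document}
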